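\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Att}{Att}

\begin{document}
\title[The Eberlein--\v{S}mulian theorem for boundaries]{The Eberlein--\v{S}mulian theorem for boundaries and James's theorem almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(X\) be a Banach space and \(B \subset B_{X^*}\). Assume that almost every vector of \(X\), in the sense of Haar null sets, attains its norm on \(B\). We prove that a bounded set which is relatively countably compact for point-wise convergence on \(B\) is relatively weakly compact. In particular, bounded sets are angelic in the topology of any boundary, and James's compactness theorem holds with ``every functional'' replaced by ``almost every functional''. The proof rests on the differentiability of convex functions and makes no use of \(\ell_1\)-sequences. The method also shows that, in separable spaces, Rainwater's theorem holds for the \(w^*\)-exposed points, and that \(X^*\) has a \(d\)-dimensional subspace with no non-zero norm-attaining element whenever \(\dim X^{**}/X \geq d\).
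\end{abstract}
\maketitle

\section{Introduction}
By James's theorem \cite{J}, a bounded subset of a real Banach space is relatively weakly compact as soon as every continuous linear functional attains its supremum on it. This theorem is now part of the theory of boundaries. A set \(B \subset B_{X^*}\) is a \emph{boundary} for \(X\) if every \(x \in X\) attains its norm on \(B\), that is, \(|b(x)| = \|x\|\) for some \(b \in B\). Write \(\tau_B\) for the topology on \(X\) of point-wise convergence on \(B\). Bounded \(\tau_B\)-convergent sequences converge weakly. This was proved by Rainwater \cite{Ra} for the extreme points of \(B_{X^*}\) and by Simons \cite{S} for all boundaries. Godefroy \cite{Go} asked whether bounded \(\tau_B\)-compact sets are weakly compact, and Pfitzner \cite{Pf} proved that they are. Gasparis \cite{Ga} gave an operator form of James's theorem, whose proof, like Pfitzner's, goes through Rosenthal's \(\ell_1\)-theorem. For other proofs and refinements see \cite{Pr}, \cite{FL}, \cite{CKS}.

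These results leave two questions. The first is whether the full Eberlein--\v{S}mulian theorem holds for \(\tau_B\): is a bounded set which is only \emph{relatively} countably \(\tau_B\)-compact relatively weakly compact? Equivalently, are bounded sets angelic in \(\tau_B\)? The answer is positive for the extreme points (Bourgain and Talagrand \cite{BT}) and for every boundary of a \(C(K)\) space (Cascales and Godefroy \cite{CG}); see also \cite{Sp} and \cite{Ha}. To our knowledge it has not been settled for general boundaries. The proofs we know build an \(\ell_1\)-sequence out of cluster points and then take a cluster point of that sequence, so they need the cluster points to remain in the set.

The second question is how much attainment is really needed. A dense set of attaining functionals is not enough, by the Bishop--Phelps theorem. Neither is a dense open set, as \(\ell_1\) shows. A relatively \(w^*\)-open part of the dual sphere does force reflexivity \cite{DGS}, \cite{JM}.

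Our main result answers the first question and shows that a set of full measure is enough. ``Almost every'' means outside a Haar null set; the definition is recalled in Section \ref{S0}.

\begin{Thm} \label{MTh}
Let \(X\) be a real or complex Banach space and \(B \subset B_{X^*}\). Assume that almost every \(x \in X\) attains its norm on \(B\). If \(A \subset X\) is bounded and every sequence in \(A\) has a \(\tau_B\)-cluster point in \(X\), then \(A\) is relatively weakly compact. Consequently, every bounded subset of \(X\) is angelic in the topology \(\tau_B\).
\end{Thm}

For a genuine boundary much less than a cluster point is required. Conditions of the following kind are studied in \cite{Ha}.

\begin{Thm} \label{Th2}
Let \(B\) be a boundary for the real Banach space \(X\) and let \(A \subset X\) be bounded. Assume that for every sequence \((x_n)\) in \(A\) there is \(g \in X\) with
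\[ \liminf_n b(x_n) \leq b(g) \leq \limsup_n b(x_n), \quad \forall \, b \in B. \]
Then \(A\) is relatively weakly compact.
\end{Thm}

The argument for Theorem \ref{MTh} also gives James's theorem almost everywhere (Corollary \ref{James}), and the main theorem of \cite{Ga} almost everywhere (Corollary \ref{Gasp}). The freedom to discard a null set has a further consequence. Convex functions on separable spaces are differentiable almost everywhere, so the \(w^*\)-exposed points behave like a boundary, although they need not form one.

\begin{Thm} \label{Th3}
Let \(X\) be a separable real Banach space, \(C \subset X^*\) a non-empty \(w^*\)-compact convex set and \(B\) the set of its \(w^*\)-exposed points.
\begin{enumerate}
\item For every bounded sequence \((x_n)\) in \(X\),
\[ \sup_{b \in B} \limsup_n b(x_n) = \sup_{\varphi \in C} \limsup_n \varphi(x_n). \]
In particular, a bounded sequence which tends to zero at the \(w^*\)-exposed points of \(B_{X^*}\) is weakly null.
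\item If \(X\) does not contain \(\ell_1\), or if \(B\) is norm separable, then \(C\) is the norm closed convex hull of \(B\).
\end{enumerate}
\end{Thm}

Part (2) is due to Haydon \cite{Hay}, Rod\'e \cite{Ro} and Godefroy \cite{Go} when \(B\) is the set of extreme points or a boundary. Other largeness properties of the set of exposed points were found by Fonf \cite{Fo}. Our last theorem is a form of James's theorem in several dimensions.

\begin{Thm} \label{Th4}
Let \(X\) be a real Banach space with \(\dim X^{**}/X \geq d\), where \(d \in \mathbb{N}\), and let \(K \subset X^*\) be norm compact. There are a \(d\)-dimensional subspace \(F\) of \(X^*\) and \(r > 0\) such that \(f + k\) does not attain its norm whenever \(f \in F\), \(\|f\| \geq r\) and \(k \in K\).
\end{Thm}

For \(K = \{0\}\) this gives a subspace of \(X\) of codimension \(d\) in which no outside point has a nearest point. The number \(d\) is optimal (Corollary \ref{quasi}). Subspaces of non-attaining functionals in classical spaces were studied in \cite{AAAG}. For \(d = 1\) the theorem says that, if \(X\) is not reflexive, the non-attaining functionals contain a translate of every compact set. The dual norm is not Fr\'echet differentiable at any of them. This should be compared with the result of Matou\v{s}kov\'a and Stegall \cite{MS}, who construct \emph{some} convex function with such a large set of points of non-differentiability.

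The idea of the proof of Theorem \ref{MTh} is the following. After passing to a subsequence of \((x_n)\), the norm of \(z + \alpha g\), for \(z\) in a given separable subspace, does not depend on the choice of the cluster point \(g\). All cluster points therefore define one and the same convex function of \((z, \alpha)\). At a point where this function is differentiable, the norming functionals obtained from different cluster points must all induce its derivative. This forces the derivative to converge along the sequence. It remains to know that points of differentiability suffice to detect weak convergence. That is the content of Lemma \ref{L1}, a version of Simons's inequality which is uniform over a compact set of perturbations.

Lemma \ref{L1} and Theorem \ref{Th3} are proved in Section \ref{S1}, Theorems \ref{MTh} and \ref{Th2} in Section \ref{S2}, and Theorem \ref{Th4} in Section \ref{S3}.

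\section{Preliminaries} \label{S0}
Scalars are real unless the contrary is stated. We write \(\co\) for the convex hull and \(\overline{\co}\) for its norm closure. Standard facts on weak compactness may be found in \cite{Fl}. A Hausdorff space is \emph{angelic} if every relatively countably compact subset is relatively compact and every point of its closure is the limit of a sequence from it. The weak topology of a Banach space is angelic.

For a non-empty bounded set \(B \subset X^*\) put \(p_B(x) = \sup_{b \in B} b(x)\) and
\begin{align*}
\widehat{B} &= \{\varphi \in X^* : \varphi \leq p_B\}, \\
\Att(B) &= \{x \in X : b(x) = p_B(x) \text{ for some } b \in B\}.
\end{align*}
Then \(\widehat{B}\) is the \(w^*\)-closed convex hull of \(B\). The set \(\Att(B)\) is invariant under multiplication by positive scalars.

A subset of a Banach space \(X\) is \emph{Haar null} \cite{Ch}, \cite{HSY} if it is contained in a Borel set \(H\) with the following property: there is a Borel probability measure \(\mu\), carried by a compact set \(K \subset X\), such that \(\mu(H - x) = 0\) for all \(x \in X\). The complement of \(H\) then meets every translate of \(K\). It is also dense, because some translate of any given ball has positive measure. If \(X \setminus \Att(B)\) is Haar null, we may replace \(H\), \(\mu\), \(K\) by their images under \(x \mapsto \epsilon x\). So \(K\) can be taken inside an arbitrarily small ball about the origin, without changing its linear span.

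Let \(P\) be a continuous sublinear functional on a Banach space \(Y\). A \emph{subgradient} of \(P\) at \(y\) is a functional \(\psi \in Y^*\) with \(\psi \leq P\) and \(\psi(y) = P(y)\). The directional derivative
\[ P'(y; v) = \inf_{t > 0} t^{-1} \bigl( P(y + tv) - P(y) \bigr) \]
is a Borel function of \(y\). By the Hahn--Banach theorem it is the maximum of \(\psi(v)\) over the subgradients \(\psi\) at \(y\). We call \(y\) \emph{smooth} if there is only one subgradient at \(y\). Let \(\lambda\) be the product of the Lebesgue measures on \([0,1]^{\mathbb{N}}\). The next lemma is classical (cf. \cite{Ar}).

\begin{Lem} \label{L0}
Let \((e_i)\) have dense linear span in \(Y\) and satisfy \(\sum_i \|e_i\| < \infty\). Put \(\ell(t) = \sum_i t_i e_i\) for \(t \in [0,1]^{\mathbb{N}}\). The smooth points of \(P\) form a Borel set, and for each \(y \in Y\) the point \(y + \ell(t)\) is smooth for \(\lambda\)-almost every \(t\). In particular, the non-smooth points form a Haar null set.
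\end{Lem}
\begin{proof}
All subgradients at \(y\) agree at \(e_i\) exactly when \(y\) is outside the Borel set \(H_i = \{y : P'(y; e_i) + P'(y; -e_i) > 0\}\). Hence \(\bigcup_i H_i\) is the set of non-smooth points. A convex function of one variable is differentiable off a countable set, so \(\{s \in \mathbb{R} : y + s e_i \in H_i\}\) is countable for each \(y\). Apply Fubini's theorem in the variable \(t_i\).
\end{proof}

The following theorem will be used only to handle the exceptional null set in the hypothesis of Theorem \ref{MTh} and of its corollaries.

\begin{Thm}[Fremlin \cite{Fr}] \label{Frem}
Let \(\nu\) be the completion of a Borel probability measure on a compact metric space \(\Omega\), and let \((h_n)\) be a sequence of \(\nu\)-measurable real functions. Either \((h_n)\) has a subsequence converging almost everywhere, or it has a subsequence with no \(\nu\)-measurable cluster point in \(\mathbb{R}^\Omega\).
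\end{Thm}

\section{Exposed points in the separable case} \label{S1}
The recursion in the next proof goes back to James \cite{J}, Pryce \cite{Pr} and Simons \cite{S}. What we add is that a single choice works for a whole compact set of parameters. Until Section \ref{S3} we need only \(E = \mathbb{R}\) and \(\theta = 1\), in which case operators on \(E\) are just vectors.

\begin{Lem} \label{L1}
Let \(P\) be a continuous sublinear functional on a Banach space \(Y\), let \(E\) be a finite-dimensional normed space and \((U_n)\) a bounded sequence of operators from \(E\) to \(Y\). Let \(Q \subset Y \times E\) be compact and \(\eta > 0\). There are operators \(W_j \in \overline{\co}\{U_n : n > j\}\), \(j \geq 0\), with the following property. If \((k, \theta) \in Q\) and \(f = k + W_0 \theta\), then
\begin{equation} \label{E1}
P(f) - P(f - 2^{-j} W_j \theta) \geq 2^{-j} \bigl[ P(f) - P(k) - \eta \bigr], \quad \forall \, j \geq 0.
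\end{equation}
Consequently, every subgradient \(\psi\) of \(P\) at \(f\) satisfies
\begin{equation} \label{E2}
\psi(W_j \theta) \geq P(f) - P(k) - \eta, \quad \forall \, j \geq 0.
\end{equation}
\end{Lem}
\begin{proof}
Let \(Y_0\) be a separable closed subspace of \(Y\) containing the ranges of the \(U_n\) and such that \(Q \subset Y_0 \times E\). Call \((D_n)\) a \emph{refinement} of \((U_n)\) if \(D_n \in \co\{U_i : i \geq n\}\) for all \(n\). For a refinement put \(\Gamma_N = \overline{\co}\{D_n : n \geq N\}\). For \((a, \theta) \in Y_0 \times E\) let \(o_N(a, \theta)\) be the oscillation on \(\Gamma_N\) of the convex function \(W \mapsto P(a + W\theta)\).

We first find a refinement for which \(o_N \to 0\) uniformly on compact subsets of \(Y_0 \times E\). Fix \((a, \theta)\) and let
\[ m_N = \inf \bigl\{ P(a + W\theta) : W \in \co\{U_i : i \geq N\} \bigr\}. \]
These numbers increase to a finite limit \(m\). Choose \(D_n \in \co\{U_i : i \geq n\}\) with \(P(a + D_n \theta) \leq m + 1/n\). By convexity, \(m_N \leq P(a + W\theta) \leq m + 1/N\) on \(\Gamma_N\). So \(o_N(a, \theta) \to 0\), and this persists under further refinement. Refine successively for the points of a countable dense subset of \(Y_0 \times E\), and take the \(n\)-th term of the \(n\)-th refinement. We obtain a refinement \((D_n)\) with \(o_N \to 0\) on that dense set. The functions \(o_N\) are Lipschitz with a common constant, so they tend to zero uniformly on compact sets.

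Put \(\epsilon_j = \eta 4^{-j}/2\) and \(n_0 = 0\). We choose \(n_1 < n_2 < \cdots\) inductively and set \(V_i = D_{n_i}\). Suppose that \(j \geq 0\) and that \(n_0, \dots, n_j\) are chosen. Put
\[ a_j = a_j(k, \theta) = k + \sum_{i=1}^{j} 2^{-i} V_i \theta. \]
As \((k, \theta)\) runs through \(Q\), the pairs \((a_j, 2^{-j}\theta)\) form a compact set. So there is \(n_{j+1} > n_j\) with
\begin{equation} \label{E3}
o_{n_{j+1}}(a_j, 2^{-j}\theta) \leq \epsilon_j, \quad \forall \, (k, \theta) \in Q.
\end{equation}
Define \(W_j = \sum_{i \geq 1} 2^{-i} V_{j+i}\). Both \(W_j\) and \(V_{j+1}\) belong to \(\Gamma_{n_{j+1}}\), which is contained in \(\overline{\co}\{U_n : n > j\}\).

Fix \((k, \theta) \in Q\). We have \(f = a_j + 2^{-j} W_j \theta\) for every \(j\), so \eqref{E3} gives \(P(a_j + 2^{-j} V_{j+1}\theta) \leq P(f) + \epsilon_j\). Since \(a_{j+1}\) is the midpoint of \(a_j\) and \(a_j + 2^{-j} V_{j+1}\theta\),
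\[ P(a_{j+1}) \leq \tfrac12 P(a_j) + \tfrac12 \bigl( P(f) + \epsilon_j \bigr). \]
Thus the numbers \(d_j = 2^j (P(f) - P(a_j))\) satisfy \(d_{j+1} \geq d_j - 2^j \epsilon_j\). As \(d_0 = P(f) - P(k)\) and \(\sum_{j \geq 0} 2^j \epsilon_j = \eta\), this proves \eqref{E1}. Finally, if \(\psi\) is a subgradient at \(f\), then
\[ 2^{-j} \psi(W_j \theta) = \psi(f) - \psi(a_j) \geq P(f) - P(a_j), \]
which gives \eqref{E2}.
\end{proof}

When \(\Att(B) = X\) the next result is Simons's equality \cite{S}.

\begin{Cor} \label{C1}
Let \(B \subset X^*\) be non-empty and bounded. Assume that \(\Att(B)\) meets every translate of some compact set \(K \subset X\); this holds if almost every vector belongs to \(\Att(B)\). Then, for every bounded sequence \((x_n)\) in \(X\),
\[ \sup_{b \in B} \limsup_n b(x_n) = \sup_{\varphi \in \widehat{B}} \limsup_n \varphi(x_n). \]
\end{Cor}
\begin{proof}
Let \(\varphi \in \widehat{B}\), \(\alpha < \limsup_n \varphi(x_n)\) and \(\eta > 0\). Passing to a subsequence, assume that \(\varphi(x_n) > \alpha\) for all \(n\). Then \(p_B \geq \alpha\) on \(\overline{\co}\{x_n : n \in \mathbb{N}\}\). Replacing \(K\) by a small positive multiple, assume that \(p_B(\pm k) \leq \eta\) for \(k \in K\).

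Apply Lemma \ref{L1} to \(p_B\), \((x_n)\), \(K \times \{1\}\) and \(\eta\), obtaining vectors \(w_j \in \overline{\co}\{x_n : n > j\}\). There are \(k \in K\) and \(b \in B\) with \(b(k + w_0) = p_B(k + w_0)\). By \eqref{E2},
\[ b(w_j) \geq p_B(w_0) - p_B(-k) - p_B(k) - \eta \geq \alpha - 3\eta, \quad \forall \, j \geq 0. \]
Hence \(\limsup_n b(x_n) \geq \alpha - 3\eta\). The reverse inequality in the statement is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
The subgradients of \(p_C\) at \(x\) are the points of \(C\) where \(x\) attains its maximum. So the subgradient at a smooth point belongs to \(B\). By Lemma \ref{L0}, almost every point is smooth. It follows that \(p_B = p_C\) on a dense set, hence everywhere. Therefore \(\widehat{B} = C\) and almost every vector is in \(\Att(B)\). Corollary \ref{C1} now gives (1); for the last assertion of (1) apply the equality to \((x_n)\) and to \((-x_n)\).

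For (2), suppose that \(\varphi \in C \setminus \overline{\co}\, B\). Choose \(x^{**} \in B_{X^{**}}\) with \(x^{**}(\varphi) > \sup_{b \in B} x^{**}(b)\). There is a sequence \((x_n)\) in \(B_X\) converging to \(x^{**}\) at each point of \(B \cup \{\varphi\}\). If \(B\) is norm separable, this follows from Goldstine's theorem. If \(X\) does not contain \(\ell_1\), it follows from the Odell--Rosenthal theorem \cite{OR} that \(B_X\) is \(w^*\)-sequentially dense in \(B_{X^{**}}\). Such a sequence contradicts (1).
\end{proof}

\section{Proof of the main result} \label{S2}
\begin{Def}
Let \(B \subset X^*\) be non-empty and bounded, let \(E\) be finite-dimensional and \((U_n)\) a bounded sequence of operators from \(E\) to \(X\). For an infinite set \(M \subset \mathbb{N}\), an operator \(G \colon E \to X\) is \(M\)-\emph{intermediate} if
\[ \liminf_{n \in M} b(U_n \theta) \leq b(G\theta) \leq \limsup_{n \in M} b(U_n \theta), \quad \forall \, b \in B, \ \theta \in E. \]
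Taking \(E = \mathbb{R}\), we speak of \(M\)-intermediate vectors for a sequence \((x_n)\) in \(X\).
\end{Def}
A \(\tau_B\)-cluster point of \((x_n)_{n \in M}\) is \(M\)-intermediate. If \(N \subset M\), every \(N\)-intermediate operator is \(M\)-intermediate. The next lemma is a variant of a lemma of Pryce \cite{Pr}.

\begin{Lem} \label{L2}
In the setting of the definition, let \(Z\) be a separable subspace of \(X\). There is an infinite set \(M \subset \mathbb{N}\) such that
\[ p_B(z + G\theta) = p_B(z + G'\theta), \quad \forall \, z \in Z, \ \theta \in E, \]
for any two \(M\)-intermediate operators \(G\) and \(G'\).
\end{Lem}
\begin{proof}
For infinite \(M\) put
\[ q_M(z, \theta) = \sup_{b \in B} \limsup_{n \in M} b(z + U_n\theta), \qquad r_M(z, \theta) = \sup_{b \in B} \liminf_{n \in M} b(z + U_n\theta). \]
If \(G\) is \(M\)-intermediate, then \(r_M(z, \theta) \leq p_B(z + G\theta) \leq q_M(z, \theta)\). So it suffices to find \(M\) with \(q_M = r_M\) on \(Z \times E\). Note that \(r_M \leq r_N \leq q_N \leq q_M\) when \(N \setminus M\) is finite.

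Given \(M\), \((z, \theta)\) and \(\epsilon > 0\), choose \(b \in B\) and an infinite \(N \subset M\) along which \(b(z + U_n \theta)\) converges to a limit larger than \(q_M(z, \theta) - \epsilon\). Then \(q_N(z, \theta) - r_N(z, \theta) \leq \epsilon\). Repeat this for all points of a countable dense subset of \(Z \times E\) and all \(\epsilon = 1/m\), and take a diagonal set \(M\). Then \(q_M = r_M\) on the dense subset. Both functions are Lipschitz, so they agree everywhere.
\end{proof}

\begin{Thm} \label{Gen}
Let \(B \subset X^*\) be non-empty and bounded and let \((x_n)\) be a bounded sequence in \(X\). Assume one of the following.
\begin{enumerate}
\item[(a)] \(\Att(B) = X\), and there is an \(N\)-intermediate vector for every infinite \(N \subset \mathbb{N}\).
\item[(b)] Almost every vector belongs to \(\Att(B)\), and every subsequence of \((x_n)\) has a \(\tau_B\)-cluster point in \(X\).
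\end{enumerate}
Then there are an infinite \(M \subset \mathbb{N}\) and \(g_0 \in X\) such that \(\lim_{n \in M} \varphi(x_n) = \varphi(g_0)\) for all \(\varphi \in \widehat{B}\).
\end{Thm}
\begin{proof}
In case (b), let \(H\), \(\mu\), \(K\) witness that \(X \setminus \Att(B)\) is Haar null. In case (a), let \(K = \{0\}\) and let \(\mu\) be the point mass at \(0\). Let \(Z\) be the closed linear span of \(K\) and the \(x_n\), and take \(M\) from Lemma \ref{L2}. On the separable Banach space \(Y = Z \oplus \mathbb{R}\) define, for each \(g \in X\), the operator
\[ J_g \colon Y \to X, \qquad J_g(z, \alpha) = z + \alpha g. \]
By the choice of \(M\), the continuous sublinear functional
\[ P = p_B \circ J_g \]
is the same for all \(M\)-intermediate vectors \(g\). Fix one such vector \(g_0\).

Suppose that the conclusion fails for \(M\) and \(g_0\). Then there are \(\varphi \in \widehat{B}\), a sign \(s\), a number \(c > 0\) and \(m_1 < m_2 < \cdots\) in \(M\) with \(s\,\varphi(x_{m_n} - g_0) \geq 4c\) for all \(n\). Put \(y_n = s\,(x_{m_n}, -1) \in Y\). Since \(\varphi \circ J_{g_0} \leq P\), we have \(P \geq 4c\) on \(\overline{\co}\{y_n : n \in \mathbb{N}\}\).

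Choose \((e_i)\) and \(\ell\) in \(Y\) as in Lemma \ref{L0}. Let \(\Omega = K \times [0,1]^{\mathbb{N}}\), let \(\nu\) be the completion of \(\mu \times \lambda\), and put
\[ k(\omega) = (\kappa, 0) + \ell(t), \qquad \omega = (\kappa, t) \in \Omega. \]
After scaling down \(K\) and the \(e_i\), we may assume that \(P(\pm k(\omega)) \leq c\) for all \(\omega\). Apply Lemma \ref{L1} to \(P\), \((y_n)\), the compact set \(k(\Omega) \times \{1\}\) and \(\eta = c\). We obtain vectors \(w_j \in \overline{\co}\{y_n : n > j\}\). Put \(y(\omega) = w_0 + k(\omega)\). By Lemma \ref{L0} and Fubini's theorem, the Borel set
\[ \Omega_0 = \{\omega \in \Omega : y(\omega) \text{ is a smooth point of } P\} \]
has full measure. For \(\omega \in \Omega_0\) let \(\psi_\omega\) be the subgradient at \(y(\omega)\). Since \(P(y(\omega)) \geq 3c\), inequality \eqref{E2} gives
\begin{equation} \label{E4}
\psi_\omega(w_j) \geq c, \quad \forall \, \omega \in \Omega_0, \ j \geq 0.
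\end{equation}
Define \(h_n(\omega) = P'(y(\omega); y_n)\). These are uniformly bounded Borel functions on \(\Omega\), and \(h_n(\omega) = \psi_\omega(y_n)\) on \(\Omega_0\).

We now use smoothness. Let \(\omega \in \Omega_0\), let \(g\) be \(M\)-intermediate, and suppose that \(J_g y(\omega) \in \Att(B)\). Choose \(b \in B\) at which \(p_B(J_g y(\omega))\) is attained. Then \(b \circ J_g\) is a subgradient of \(P\) at \(y(\omega)\), so it equals \(\psi_\omega\). Hence
\begin{equation} \label{E5}
h_n(\omega) = s\, b(x_{m_n} - g), \quad \forall \, n \in \mathbb{N}.
\end{equation}
The left side does not depend on \(g\).

\emph{Case} (a). Fix \(\omega \in \Omega_0\). For an infinite \(N \subset \mathbb{N}\), let \(g\) be \(\{m_n : n \in N\}\)-intermediate. By \eqref{E5},
\[ \liminf_{n \in N} h_n(\omega) \leq 0 \leq \limsup_{n \in N} h_n(\omega). \]
As \(N\) is arbitrary, \(\psi_\omega(y_n) = h_n(\omega) \to 0\). Then \(\psi_\omega(w_j) \to 0\), contrary to \eqref{E4}.

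\emph{Case} (b). For an infinite \(N \subset \mathbb{N}\), let \(g\) be a \(\tau_B\)-cluster point of \((x_{m_n})_{n \in N}\). There is a free ultrafilter \(\mathcal{U}\) containing \(N\) such that \(\lim_{\mathcal{U}} b(x_{m_n}) = b(g)\) for all \(b \in B\). We have
\[ J_g y(\kappa, t) = \kappa + J_g(w_0 + \ell(t)). \]
So the Borel set \(\{\omega : J_g y(\omega) \in H\}\) has \(\mu\)-null sections for every \(t\), and it is \(\nu\)-null. Thus \eqref{E5} is available for almost every \(\omega\), with \(b\) depending on \(\omega\). It gives
\begin{equation} \label{E6}
\lim_{\mathcal{U}} h_n(\omega) = 0 \quad \text{for \(\nu\)-almost every } \omega.
\end{equation}
The function \(\lim_{\mathcal{U}} h_n\) is therefore a \(\nu\)-measurable cluster point of \((h_n)_{n \in N}\) in \(\mathbb{R}^\Omega\).

This holds for every \(N\). By Theorem \ref{Frem}, each subsequence of \((h_n)\) has a further subsequence converging almost everywhere. By \eqref{E6}, applied to that further subsequence, the limit is zero almost everywhere. Dominated convergence now shows that \(\int h_n \, d\nu \to 0\). The formula
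\[ \Psi(v) = \int_{\Omega_0} \psi_\omega(v) \, d\nu(\omega) = \int_{\Omega_0} P'(y(\omega); v) \, d\nu(\omega) \]
defines \(\Psi \in Y^*\) with \(\Psi(y_n) \to 0\). Hence \(\Psi(w_j) \to 0\), which again contradicts \eqref{E4}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{MTh} and \ref{Th2}]
Regard \(X\) as a real space and replace \(B\) by \(\{\mathrm{Re}(\zeta b) : b \in B, \ |\zeta| = 1\}\), where \(\zeta\) runs over the scalars. This changes neither \(\tau_B\), nor the weak topology, nor the hypotheses. Now \(p_B\) equals the norm on a dense set, hence everywhere. So \(\widehat{B} = B_{X^*}\), the topology \(\tau_B\) is Hausdorff, and \(\Att(B)\) is the set of vectors attaining their norm on \(B\). By Theorem \ref{Gen}, case (b) for Theorem \ref{MTh} and case (a) for Theorem \ref{Th2}, every sequence in \(A\) has a weakly convergent subsequence. So \(A\) is relatively weakly compact.

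For angelicity, let \(D \subset X\) be bounded and let \(A\) be relatively countably compact in \((D, \tau_B)\). Its weak closure \(L\) is weakly compact. Thus \(\tau_B\) agrees with the weak topology on \(L\), and \(L\) is the \(\tau_B\)-closure of \(A\) in \(X\). Each \(x \in L\) is the weak limit of a sequence in \(A\). That sequence has a \(\tau_B\)-cluster point in \(D\), which must be \(x\). Hence \(L \subset D\), and both requirements of angelicity hold.
\end{proof}

\begin{Cor}[James's theorem almost everywhere] \label{James}
Let \(A\) be a non-empty bounded subset of a Banach space \(X\). If almost every \(f \in X^*\) attains its supremum on \(A\), then \(A\) is relatively weakly compact.
\end{Cor}
\begin{proof}
We verify Grothendieck's double limit criterion. Let \((a_m) \subset A\) and \((f_n) \subset B_{X^*}\) be such that both iterated limits of \(f_n(a_m)\) exist. Let \(z \in X^{**}\) be a \(w^*\)-cluster point of \((a_m)\). Apply Theorem \ref{Gen}(b) in the space \(X^*\), with \(B = A \subset X^{**}\). The cluster points required there are provided by \(w^*\)-compactness. We obtain a subsequence of \((f_n)\) converging to some \(f \in X^*\) at every point of \(\widehat{A}\), in particular at \(z\) and at each \(a_m\). Therefore
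\[ \lim_n \lim_m f_n(a_m) = \lim_n z(f_n) = z(f) = \lim_m f(a_m) = \lim_m \lim_n f_n(a_m). \qedhere \]
\end{proof}

With ``every'' in place of ``almost every'', the next statement is \cite[Theorem 1.1]{Ga}.

\begin{Cor} \label{Gasp}
Let \(X\), \(Y\) be real or complex Banach spaces, \(F \subset B_{Y^*}\), and let \(T \colon X^* \to Y\) be a bounded, \((w^*, \tau_F)\) continuous operator. If \(Tx^*\) attains its norm on \(F\) for almost every \(x^* \in X^*\), then \(T\) is \((w^*, w)\) continuous.
\end{Cor}
\begin{proof}
The continuity assumption says that the bounded set \(A = \{\zeta\, T^* y^* : y^* \in F, \ |\zeta| = 1\}\) lies in \(X\). For almost every \(x^*\), the supremum of \(\mathrm{Re}\, x^*\) on \(A\) is attained and equals \(\|Tx^*\|\). By density, this supremum equals \(\|Tx^*\|\) for all \(x^*\). Corollary \ref{James} and Krein's theorem show that \(\overline{\co}\, A\) is weakly compact, hence \(w^*\)-closed in \(X^{**}\). By separation it contains \(T^* B_{Y^*}\). Thus \(T^* Y^* \subset X\), as required.
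\end{proof}

\begin{remark}
Case (a) of Theorem \ref{Gen} uses only Lemmas \ref{L0}, \ref{L1} and \ref{L2}. It already yields the theorems of James, Pfitzner and Gasparis in arbitrary Banach spaces. Boundedness cannot be dropped from Theorem \ref{MTh}: the sequence \((n e_n)\) in \(c_0\) tends to zero on the boundary formed by the coordinate functionals.
\end{remark}

\section{Subspaces of non-attaining functionals} \label{S3}
We use Helly's lemma: if \(V\) is a Banach space, \(v^{**} \in V^{**}\) and \(\epsilon > 0\), then some \(v \in V\) with \(\|v\| \leq \|v^{**}\| + \epsilon\) agrees with \(v^{**}\) on any prescribed finite subset of \(V^*\).

\begin{proof}[Proof of Theorem \ref{Th4}]
Choose \(z_1, \dots, z_d \in X^{**}\) of norm less than \(1\), linearly independent modulo \(X\). Choose \(\Lambda_1, \dots, \Lambda_d \in X^{***}\) vanishing on \(X\), with \(\Lambda_i(z_l) = \delta_{il}\). We apply Helly's lemma alternately to the \(\Lambda_i\) and to the \(z_l\). At step \(n\) we first find \(u_{n,i} \in X^*\), \(i \leq d\), with
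\[ \|u_{n,i}\| \leq \|\Lambda_i\| + 1, \qquad z_l(u_{n,i}) = \delta_{il}, \qquad u_{n,i}(x_{m,l}) = 0 \quad (m < n, \ l \leq d). \]
We then find \(x_{n,l} \in B_X\), \(l \leq d\), with \(u_{m,i}(x_{n,l}) = \delta_{il}\) for all \(m \leq n\) and \(i \leq d\). Let \(E = \ell_\infty^d\) and \(U_n \theta = \sum_i \theta_i u_{n,i}\). Then \((U_n\theta)(x_{m,l})\) equals \(\theta_l\) if \(n \leq m\) and \(0\) if \(n > m\).

Apply Lemma \ref{L2} in the space \(X^*\), with \(B = B_X\) and with \(Z\) the closed linear span of \(K\) and the ranges of the \(U_n\). Let \((U_n')\) be the subsequence indexed by the resulting set \(M\). If \(G\) is \(M\)-intermediate, then \(G\theta\) vanishes at every \(x_{m,l}\). If \(W \in \overline{\co}\{U_n' : n \in \mathbb{N}\}\), then \((W\theta)(x_{m,l}) \to \theta_l\) as \(m \to \infty\). Hence, for all such \(G\) and \(W\),
\begin{equation} \label{E7}
\|(W - G)\theta\| \geq \|\theta\|, \quad \forall \, \theta \in E.
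\end{equation}

We may assume that \(0 \in K\). Choose \(R > 0\) so that the compact set \(K' = \{tk : k \in K, \ 0 \leq t \leq 1/R\}\) lies in \(\frac14 B_{X^*}\). Let \(G_0\) be a \(w^*\)-cluster point of \((U_n')\) in \((X^*)^d\); it is \(M\)-intermediate. Apply Lemma \ref{L1} to the norm of \(X^*\), the sequence \((U_n' - G_0)\), the set \(Q = K' \times \{\theta : \|\theta\| = 1\}\) and \(\eta = 1/4\). The resulting operators have the form \(W_j - G_0\), with \(W_j \in \overline{\co}\{U_n' : n > j\}\).

Let \(G\) be a \(w^*\)-cluster point of \((W_j)\). It is again \(M\)-intermediate. Every vector whose norm occurs in \eqref{E1} has the form \(z + G_0\theta'\) with \(z \in Z\) and \(\theta' \in E\). By the choice of \(M\), inequality \eqref{E1} therefore remains true for the operators \(W_j - G\), and so does its consequence \eqref{E2}.

Put \(T = W_0 - G\). Suppose that \((k, \theta) \in Q\) and that \(k + T\theta\) attains its norm at \(x \in B_X\). By \eqref{E2} and \eqref{E7},
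\[ \bigl( (W_j - G)\theta \bigr)(x) \geq \|k + T\theta\| - \|k\| - \tfrac14 \geq \tfrac14, \quad \forall \, j \geq 0. \]
This is impossible, because \(G\) is a \(w^*\)-cluster point of \((W_j)\). So no such \(k + T\theta\) attains its norm.

By \eqref{E7}, \(F = T(E)\) has dimension \(d\). Let \(r = R\|T\|\). If \(f = T\theta\) has norm at least \(r\) and \(k \in K\), then \(\|\theta\| \geq R\), so \((k/\|\theta\|, \theta/\|\theta\|) \in Q\). Hence \(f + k\) does not attain its norm.
\end{proof}

\begin{Cor} \label{quasi}
For a Banach space \(X\) and \(d \in \mathbb{N}\) the following are equivalent.
\begin{enumerate}
\item \(\dim X^{**}/X \geq d\).
\item For every equivalent norm on \(X\), some \(d\)-dimensional subspace of \(X^*\) contains no non-zero norm-attaining functional.
\end{enumerate}
\end{Cor}
\begin{proof}
Theorem \ref{Th4} with \(K = \{0\}\) shows that (1) implies (2). Conversely, suppose that \(X^{**} = X \oplus V\) with \(\dim V < d\). As in \cite{CY}, let \(Y \subset X^*\) be the annihilator of \(V\). Restriction to \(Y\) is an isomorphism of \(X\) onto \(Y^* = X^{**}/V\). Give \(X\) the norm of \(Y^*\). Then every element of \(Y\) attains its norm. Since \(Y\) has codimension less than \(d\), it meets every \(d\)-dimensional subspace of \(X^*\) non-trivially.
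\end{proof}

\begin{remark}
Norm compactness of \(K\) cannot be weakened to weak compactness in Theorem \ref{Th4}. Take \(X = \ell_1\) and the weakly compact set \(K = \{0\} \cup \{\pm e_n : n \in \mathbb{N}\}\) in \(\ell_\infty\). Given \(f \in \ell_\infty\), choose \(n\) with \(|f(n)| > \|f\| - 1\). Then one of \(f \pm e_n\) attains its norm at the \(n\)-th coordinate.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AAAG} M. D. Acosta, A. Aizpuru, R. M. Aron and F. J. Garc\'{\i}a-Pacheco, \emph{Functionals that do not attain their norm}, Bull. Belg. Math. Soc. Simon Stevin 14 (2007), 407--418.
\bibitem{Ar} N. Aronszajn, \emph{Differentiability of Lipschitzian mappings between Banach spaces}, Studia Math. 57 (1976), 147--190.
\bibitem{BT} J. Bourgain and M. Talagrand, \emph{Compacit\'e extr\'emale}, Proc. Amer. Math. Soc. 80 (1980), 68--70.
\bibitem{CG} B. Cascales and G. Godefroy, \emph{Angelicity and the boundary problem}, Mathematika 45 (1998), 105--112.
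\bibitem{CKS} B. Cascales, O. F. K. Kalenda and J. Spurn\'y, \emph{A quantitative version of James' compactness theorem}, arXiv:1005.5693.
\bibitem{Ch} J. P. R. Christensen, \emph{On sets of Haar measure zero in abelian Polish groups}, Israel J. Math. 13 (1972), 255--260.
\bibitem{CY} P. Civin and B. Yood, \emph{Quasi-reflexive spaces}, Proc. Amer. Math. Soc. 8 (1957), 906--911.
\bibitem{DGS} G. Debs, G. Godefroy and J. Saint Raymond, \emph{Topological properties of the set of norm-attaining linear functionals}, Canad. J. Math. 47 (1995), 318--329.
\bibitem{Fl} K. Floret, \emph{Weakly compact sets}, Lecture Notes in Math. 801, Springer, 1980.
\bibitem{Fo} V. P. Fonf, \emph{On exposed and smooth points of convex bodies in Banach spaces}, Bull. London Math. Soc. 28 (1996), 51--58.
\bibitem{FL} V. P. Fonf and J. Lindenstrauss, \emph{Boundaries and generation of convex sets}, Israel J. Math. 136 (2003), 157--172.
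\bibitem{Fr} D. H. Fremlin, \emph{Pointwise compact sets of measurable functions}, Manuscripta Math. 15 (1975), 219--242.
\bibitem{Ga} I. Gasparis, \emph{An extension of James's compactness theorem}, arXiv:1407.3655.
\bibitem{Go} G. Godefroy, \emph{Boundaries of a convex set and interpolation sets}, Math. Ann. 277 (1987), 173--184.
\bibitem{Ha} J.-D. Hardtke, \emph{Some remarks on stronger versions of the Boundary Problem for Banach spaces}, arXiv:1011.2372.
\bibitem{Hay} R. Haydon, \emph{Some more characterizations of Banach spaces containing \(l_1\)}, Math. Proc. Cambridge Philos. Soc. 80 (1976), 269--276.
\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992), 217--238.
\bibitem{J} R. C. James, \emph{Weakly compact sets}, Trans. Amer. Math. Soc. 113 (1964), 129--140.
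\bibitem{JM} M. Jim\'enez Sevilla and J. P. Moreno, \emph{A note on norm attaining functionals}, Proc. Amer. Math. Soc. 126 (1998), 1989--1997.
\bibitem{MS} E. Matou\v{s}kov\'a and C. Stegall, \emph{A characterization of reflexive Banach spaces}, Proc. Amer. Math. Soc. 124 (1996), 1083--1090.
\bibitem{OR} E. Odell and H. P. Rosenthal, \emph{A double-dual characterization of separable Banach spaces containing \(l^1\)}, Israel J. Math. 20 (1975), 375--384.
\bibitem{Pf} H. Pfitzner, \emph{Boundaries for Banach spaces determine weak compactness}, Invent. Math. 182 (2010), 585--604.
\bibitem{Pr} J. D. Pryce, \emph{Weak compactness in locally convex spaces}, Proc. Amer. Math. Soc. 17 (1966), 148--155.
\bibitem{Ra} J. Rainwater, \emph{Weak convergence of bounded sequences}, Proc. Amer. Math. Soc. 14 (1963), 999.
\bibitem{Ro} G. Rod\'e, \emph{Superkonvexit\"at und schwache Kompaktheit}, Arch. Math. 36 (1981), 62--72.
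\bibitem{S} S. Simons, \emph{A convergence theorem with boundary}, Pacific J. Math. 40 (1972), 703--708.
\bibitem{Sp} J. Spurn\'y, \emph{The boundary problem for \(L_1\)-preduals}, Illinois J. Math. 52 (2008), 1183--1193.
\end{thebibliography}

\end{document}
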